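# The decidability frontier of Sum Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum Logic is a universal first-order logic of account balances and their sums. Satisfiability was known to be decidable for one balance function without addition or order, and undecidable for three balance functions with both. The case of two functions, which models a contract transition, was left open. We show that with one or two functions, satisfiability is undecidable exactly when addition and order are both present. With three functions, either operation alone causes undecidability. With four, equality alone does.

## 1. Introduction

Sum Logic was introduced by Elad, Rain, Immerman, Kovács and Sagiv [1]. A *structure* consists of a finite set of addresses, balance functions $b_1,\dots,b_m$ from addresses to $\mathbb N$, address constants, and numeric constants that include $s_1,\dots,s_m$. A sentence has the form $\forall x_1\dots x_k\,\psi$, where the variables range over addresses and $\psi$ is quantifier-free. A *model* is a structure that satisfies the sentence and the equations
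$$s_j=\sum_x b_j(x)\qquad(1\le j\le m).$$

Equality and numerals are always available. For $O\subseteq\{+,\le\}$, let $\mathrm{SL}_m[O]$ be the problem of deciding whether a sentence with $m$ balance functions and operations from $O$ has a model.

**Previous results.** In [1, §4] it is proved that $\mathrm{SL}_1[\emptyset]$ is decidable and that $\mathrm{SL}_3[+,\le]$ is undecidable. The latter proof uses eight variables and two address constants. The case of two functions is posed as an open problem in [1, §8]. I know of no later improvement of either bound.

Work on multisets and arrays with sums [2, 3, 4] concerns languages without arbitrary universally quantified arithmetic relations between different entries. The undecidability of Presburger arithmetic with a unary predicate [5] uses quantification over all numbers. In Sum Logic, quantifiers range only over the addresses present, and only the sums can force many addresses to exist.

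**Main Theorem.**

1. $\mathrm{SL}_1[+,\le]$ is undecidable, already for sentences with two variables. For sentences with one variable it is decidable.
2. $\mathrm{SL}_3[+]$, $\mathrm{SL}_3[\le]$ and $\mathrm{SL}_4[\emptyset]$ are undecidable.
3. $\mathrm{SL}_2[\le]$ is decidable.
4. $\mathrm{SL}_2[+]$ is decidable, even if $\le$ is allowed in variable-free atoms.

The undecidability results use no constants other than sums and numerals. The decidability results allow any number of constants.

Unused functions can be set to zero, so we obtain the following table. Bold entries are new.

| $m$ | $\emptyset$ | $\le$ | $+$ | $+,\le$ |
|---|---|---|---|---|
| 1 | decidable [1] | **decidable** | **decidable** | **undecidable** |
| 2 | **decidable** | **decidable** | **decidable** | **undecidable** |
| 3 | open | **undecidable** | **undecidable** | undecidable [1] |
| $\ge4$ | **undecidable** | **undecidable** | **undecidable** | undecidable [1] |

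The only entry I do not settle is $\mathrm{SL}_3[\emptyset]$. Part 4 covers the minting and transfer conditions that motivated [1], which lie outside the decidable fragment found there.

## 2. Preliminaries

We take address sets to be nonempty. Allowing the empty set, as [1] does, changes nothing: that case can be tested separately, and each of our undecidability sentences has a variable-free conjunct excluding it.

Throughout, $k\ge1$, $A$ and $l$ denote the numbers of variables, atoms and address constants of the sentence at hand. An address is *named* if an address constant denotes it. Its *vector* is $\mathbf b(x)=(b_1(x),\dots,b_m(x))$. Two operations preserve the truth of a sentence in a structure, though not the sum equations:

- deleting an unnamed address;
- *cloning*, that is, adding an address with a vector already shared by $k$ unnamed addresses.

We use the following classical results.

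**(T1)** A Presburger-definable subset of $\mathbb N^d$ is effectively a finite union of sets $\{z_0+\sum_j t_jz_j:t\in\mathbb N^r\}$, where all $z_j\in\mathbb N^d$ and the periods $z_1,\dots,z_r$ are linearly independent [6].

**(T2)** The existential theory of the integers with addition, order and divisibility is decidable [7]. Hence, given a Presburger set of integer tuples $(w_1,\dots,w_q,L)$, one can decide whether $\sum n_iw_i=L$ holds for some tuple and some $n\in\mathbb N^q$. Indeed, "$y_i\in\mathbb Nw_i$" is expressible by divisibility and sign conditions.

**(T3)** The vectors of letter counts of a language of finite words defined in monadic second-order logic (MSO) form, effectively, a Presburger set [8].

**(T4)** The first-order theory of the real field is decidable [9].

**(T5)** It is undecidable whether a two-counter machine halts from zero counters [10], and whether a finite set of Wang tiles tiles some torus $(\mathbb Z/N)^2$ [11].

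**Lemma 1.** Given a sentence, an integer linear form $w$, an integer affine form $L$ in variable-free terms, and a number $K$, one can decide whether some structure satisfies the sentence, satisfies $\sum_xw(\mathbf b(x))=L$, and has at most $K$ distinct vectors of unnamed addresses.

*Proof.* Guess the equalities between address constants and the number of vectors. For each vector, either guess a multiplicity below $k$ or write its multiplicity as $k+n_i$. The truth of the sentence is then a Presburger condition on the constants and vectors that does not involve the $n_i$. Apply (T2). ∎

## 3. One balance function

### Undecidability with two variables

We store a computation in the partial sums of the sorted balances.

Take a two-counter machine whose start and halting states differ. Following Minsky, represent the counters by the exponents of $p=2$ and $p=3$ in a positive integer $t$. Build a directed graph on the states, with edges numbered $q=1,\dots,Q$, and put $B_q=101^{Q+q}$. Each edge carries an affine map $f_q$:

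- An increment of counter $p$ is an edge with $f_q(t)=pB_qt$.
- A decrement is an edge with $f_q(t)=B_qt/p$.
- A successful zero test gives, for each $1\le j<p$, a path of two edges $q,q'$ through a new vertex, with $f_q(t)=(B_qt+j)/p$ and $f_{q'}(t)=B_{q'}(pt-j)$.

In the last case, the intermediate value is an integer for some $j$ exactly when $p\nmid t$, and the path multiplies $t$ by $B_qB_{q'}$.

A *run* is a path $q_1,\dots,q_n$ from start to halt for which all of $t_0=1$ and $t_i=f_{q_i}(t_{i-1})$ are integers. Since each $B_q$ is coprime to 6, a run exists exactly when the machine halts. Every edge satisfies
$$f_q(0)<1,\qquad B_qt/3\le f_q(t)\le3B_qt\quad(t\ge1).\tag{1}$$

Let $L_q(v)$ be the unique rational $t$ with $f_q(t)-t=v$, and let $U_q(v)=L_q(v)+v$. Both are affine in $v$. Write $W_q(u,v)$ for $B_qu/6\le v\le6B_qu$. For $u>0$, at most one $q$ satisfies $W_q(u,v)$.

After clearing denominators and moving negative terms, the following conditions form a sentence with two variables.

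**(a)** $s\ge1$, and $b(x)\ge1$ for all $x$.

**(b)** If $2b(x)>s$, then $U_q(b(x))=s$ for some edge $q$ entering the halting state.

**(c)** Suppose $x\ne y$, $u=b(x)$, $v=b(y)$ and $u\le v\le6B_Qu$. Then some edge $q$ satisfies $W_q(u,v)$ and one of the following:

- $q$ leaves the start state and $L_q(v)=1$;
- $L_q(v)=U_{q'}(u)$ for some edge $q'$ ending where $q$ begins.

*A run gives a model.* Use the balances $v_0=1$ and $v_i=t_i-t_{i-1}$, whose sum is $t_n$. By (1), $t_i/2<v_i\le t_i$ and $W_{q_i}(v_{i-1},v_i)$ holds. Also $L_{q_i}(v_i)=t_{i-1}$ and $U_{q_i}(v_i)=t_i$. So consecutive pairs satisfy (c). Other pairs have ratio at least $(B_1/6)^2>6B_Q$. Only $v_n$ exceeds $s/2$, so (b) holds.

*A model gives a run.* Sort the balances as $v_0\le\dots\le v_n$. Put $t_i=v_0+\dots+v_i$ and $t_{-1}=0$. Condition (c) gives $v_i\ge3v_{i-1}$, so again $t_i/2<v_i\le t_i$.

Say that $i$ *follows* $q$ if $U_q(v_i)=t_i$, or equivalently $t_i=f_q(t_{i-1})$. By (b), $n$ follows an edge entering the halting state.

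Suppose $i$ follows $q$. Since $f_q(0)<1$, we have $i\ge1$. Then (1) gives $W_q(v_{i-1},v_i)$, so the edge supplied by (c) for this pair is $q$ itself. As $L_q(v_i)=t_{i-1}$, either $q$ leaves the start state and $t_{i-1}=1$, or $i-1$ follows an edge preceding $q$. The descent must end with the first alternative, which yields a run.

### Decidability with one variable

Fix the constants and named balances of a model. For an unnamed $x$, each atom either has a fixed truth value or compares $b(x)$ with a rational threshold. So the permitted values of $b(x)$ in $[0,s]$ form at most $2A+1$ integer intervals.

While two unnamed addresses have balances strictly inside the same interval, move these balances apart by one unit each. The structure remains a model, and the process stops because the sum of squares increases. At most $3(2A+1)$ distinct unnamed balances remain, so Lemma 1 applies. This proves part 1. ∎

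## 4. Three and four balance functions

A tile set tiles a torus exactly when there are a nonempty finite set $Y$, commuting maps $H,V:Y\to Y$, and an assignment of tiles to $Y$ such that each $y$ matches $Hy$ horizontally and $Vy$ vertically. For the nontrivial direction, $H$ and $V$ permute the eventual image of $HV$. For $y$ in that image, the tiles of the points $H^iV^jy$ form a doubly periodic tiling. We may always assume that a tiled torus has side $N\ge2$.

### Three functions with addition

A *label* is a tile together with two bits $\varepsilon,\eta$. Number the labels $0,\dots,T$. As in [1], require $b_2(x)=1$, so that $n=s_2$ counts the addresses. Also require:

- $s_2\ne0$;
- for each $x$, some $t=t(x)\in\{0,\dots,T\}$ satisfies $b_3(x)=s_2+2t$ and $b_1(x)\notin\{0,\dots,t-1\}$;
- the *positions* $b_1(x)-t(x)$ are pairwise distinct;
- $2s_1+s_2=s_3$.

Since $s_3=n^2+2\sum t(x)$, the last equation says that the positions sum to $n(n-1)/2$. They are distinct natural numbers, so they are exactly $0,\dots,n-1$. Conversely, every labelling of these positions can be realised.

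Linear equations in positions and $n$ are expressible by case distinction on labels. Linear congruences modulo $n$ between positions are finite disjunctions of such equations.

Now require $\eta(0)=0$ and $\eta(n-1)=1$. For every position $h$ with $\eta(h-1)=0$ and $\eta(h)=1$, require that the maps
$$H(i)=i+1-h\,\varepsilon(i),\qquad V(i)=i+h\pmod n$$
satisfy $\varepsilon(Vi)=\varepsilon(i)$ and the matching conditions. All these requirements are universal.

In a model such an $h$ exists, and the corresponding $H,V$ commute. So a torus can be tiled. Conversely, list a tiled torus row by row, with $\eta=0$ exactly on the first row and $\varepsilon=1$ exactly on the last column. This gives a model. Hence $\mathrm{SL}_3[+]$ is undecidable.

### Two permutations

The next lemma uses the standard device of packing several functions into layers.

**Lemma 2.** From a tile set one can compute a Boolean combination $\theta(z)$ of equations between terms in $\pi,\pi^{-1},\rho$ with the following properties.

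1. If two permutations $\pi,\rho$ of a nonempty finite set satisfy $\forall z\,\theta$, then a torus can be tiled.
2. If a torus can be tiled, then $\forall z\,\theta$ holds on some $\mathbb Z/n$ with $\pi(z)=z+1$ and some permutation $\rho$.

*Proof.* Number the tiles $3,\dots,K-1$. Put $\gamma_i=\pi^{-i}\rho\pi^i$, $H=\gamma_1$ and $V=\gamma_2$. Say that $z$ *has tile* $t$ if $\gamma_tz=Hz$. Let $\theta(z)$ say:

- $\rho$ fixes one of $z,\pi z,\dots,\pi^{K-1}z$;
- if $\rho z=z$, then $\rho$ fixes $Hz$ and $Vz$, $HVz=VHz$, and $z$ has exactly one tile, which matches those of $Hz$ and $Vz$.

For property 1, take $Y$ to be the set of fixed points of $\rho$.

For property 2, let $Y=(\mathbb Z/N)^2\times\mathbb Z/2$. Let $g_0$ be the identity and $g_1,g_2$ the two unit translations of the torus. For a tile $t$, let $g_t$ act as $g_1$ and also flip the last coordinate when the original cell does not carry $t$. Each $g_i$ with $i\ge1$ is a permutation without fixed points. Identify $Y$ with $\{0,\dots,|Y|-1\}$, put $n=K|Y|$, and define $\rho(Ky+i)=Kg_i(y)+i$ for $0\le i<K$. The fixed points of $\rho$ are the $Ky$, and $\gamma_i(Ky)=Kg_i(y)$. Thus $\theta$ holds everywhere. ∎

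In both remaining reductions, require $s_3\ne0$ and $b_3(x)\in\{0,1\}$. Put $X_\rho=\{x:b_3(x)=1\}$ and $X_\pi=\{x:b_3(x)=0\}$, so that $n=s_3=|X_\rho|$. Require each of $b_1,b_2$ to be injective on $X_\rho$ and on $X_\pi$. We read the pairs $(b_1(x),b_2(x))$ modulo $n$.

### Three functions with order

On $X_\rho$ require $1\le b_1\le n$ and $b_2<n$. Then $X_\rho$ is the graph of an arbitrary permutation of $\mathbb Z/n$, and it contributes exactly $n$ to $s_1-s_2$.

For $x\in X_\pi$, require $b_1(x)<b_2(x)\le n$ and that no value of $b_1$ lies strictly between $b_1(x)$ and $b_2(x)$. This forces $b_2(x)=b_1(x)+1$.

Finally require $s_1=s_2$. Then $|X_\pi|=n$, so $X_\pi$ is the graph of $z\mapsto z+1$.

### Four functions with equality only

On $X_\rho$ require $b_4=0$ and $b_1,b_2\ne0$. On $X_\pi$ require $b_4=s_3$ and $b_1,b_2\ne s_3$. Require $s_1=s_2=s_4$.

With $n'=|X_\pi|$ we have $s_4=nn'$. For $j=1,2$, injectivity gives
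$$s_j\ \ge\ \frac{n(n+1)}2+\frac{n'(n'-1)}2\ =\ nn'+\frac{(n-n')(n-n'+1)}2\ \ge\ s_4.$$
So equality holds throughout. Hence $n'\in\{n,n+1\}$, and $b_j$ takes the values $1,\dots,n$ on $X_\rho$ and $0,\dots,n'-1$ on $X_\pi$. The value $n$ is forbidden on $X_\pi$, so $n'=n$. Thus $X_\rho$ and $X_\pi$ are graphs of permutations of $\mathbb Z/n$, and every pair of permutations occurs.

### Completing both reductions

All values of $b_1,b_2$ lie in $[0,n]$. Two of them are congruent modulo $n$ exactly when they are equal or both lie in $\{0,s_3\}$.

To express $\forall z\,\theta$, represent $z$ by $b_1(x)$ for a universally quantified $x$. For each subterm $g(u)$, with $g\in\{\pi,\pi^{-1},\rho\}$, quantify universally over an address in the relevant graph whose appropriate end is congruent to the representative of $u$. Its other end represents $g(u)$. The resulting sentence is universal, and Lemma 2 completes the proof of part 2. ∎

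## 5. Two balance functions with order

**Proposition 3.** Let $\chi$ be a sentence in $b_1,b_2$ without addition. Let the *weight* $w$ be $b_2$ or $b_1-b_2$, and let $L$ be an integer affine form in variable-free terms. It is decidable whether some structure satisfies $\chi$ and $\sum_xw(x)=L$.

### Part 3 follows from Proposition 3

Models whose balances are all at most the largest numeral are described by a Presburger formula in the constants and the multiplicities of finitely many vectors. For the other models, swap the two functions if necessary and add an address constant $a$. Assert that $M=b_1(a)$ is the largest balance of either kind and exceeds all numerals. Write $S_i=\sum_xb_i(x)$.

Guess which numeric constants exceed $M$, and how they are ordered. This decides every atom containing one of them. Remove those constants and assert that the others are at most $M$. If $s_1$ remains, also assert $s_1=M$.

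It remains to ensure that the sums are correct and leave enough integers for the removed constants. Call a condition *simple* if it is $S_1=M$ or $S_1\ge M+j$ for a fixed $j$. The remaining requirement has one of three forms, with fixed $j,j'$:

1. If $s_2\le M$: a simple condition, and $S_2=s_2$.
2. If $s_2>M$ and $s_2\ge s_1$: a simple condition, and either $S_2=S_1$ or $S_2\ge S_1+j$.
3. If $M<s_2<s_1$: the inequalities $S_2\ge M+j$ and $S_1\ge S_2+j'$.

In form 3 we may assert $b_2<M$ everywhere, since otherwise swapping the functions gives form 2. Raise every occurrence of the value $M$ to $S_2-j$. This preserves the sentence and $S_2$, and does not decrease $S_1$. So form 3 can be replaced by $S_2=M+j$ and the simple condition $S_1\ge M+j+j'$.

Simple conditions can be built into the sentence. The condition $S_1=M$ says that $b_1$ vanishes away from $a$. The condition $S_1\ge M+j$ is witnessed by at most $j$ further addresses, which we name, with numeral lower bounds on their balances. Finally, $S_2\ge S_1+j$ becomes $S_1-S_2=-j-c$ with a fresh constant $c$. In every case a single equation of the required kind remains.

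### Proof of Proposition 3

Put $\Delta=\sum_xw(x)-L$. A *solution* is a structure satisfying $\chi$ with $\Delta=0$. Let $N\ge1$ bound the numerals of $\chi$.

A *cut* is an integer $v\ge N$. *Stretching* at $v$ adds 1 to every balance and numeric constant exceeding $v$. This preserves $\chi$ and changes $\Delta$ by an integer $F(v)$, the *flow* at $v$. Stretching only duplicates one cut and shifts the later ones. So by stretching we can add to $\Delta$ any nonnegative integer combination of flows.

An address is *active* at $v$ if it contributes to $F(v)$. Its active cuts form an interval, and its contribution there is the sign of its weight. We call an address positive or negative according to that sign. If $\Delta_0$ is the value of $\Delta$ after truncating all balances and constants at $N$, then
$$\Delta=\Delta_0+\sum_{v\ge N}F(v).\tag{2}$$
Compute a bound $C$ on the absolute contribution of $L$ and the named addresses, taken together, to $\Delta_0$ and to each flow.

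We use two elementary facts. First, the nonnegative combinations of a set of integers containing both signs are all the multiples of their gcd. Second, any $g$ integers have a nonempty subfamily whose sum is divisible by $g$. Therefore, given a solution and a set $Y$ containing the named addresses, we can delete all but fewer than $g$ addresses outside $Y$ while keeping $g\mid\Delta$. Call this *trimming to $Y$ modulo $g$*.

**Claim.** One can compute $K$ such that, if a solution exists, then some solution has at most $K$ distinct vectors, or has at most $K$ active addresses at every cut.

Take a solution with the fewest addresses. We may assume it has more than two. Then no unnamed address has weight zero, and no two have opposite weights. In the rest of the proof of the claim, all addresses counted are unnamed, and named addresses are always kept. Put
$$h=C+2,\quad K_1=6h+k(N+1),\quad E=K_1+C,\quad K_2=E+C+N\bigl(K_1+k(N+1)^2\bigr).$$

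**Case 1: a set $P$ of $K_1$ positive addresses is active at some cut, and a set $Q$ of $K_1$ negative addresses is active at some cut.** Here $w=b_1-b_2$.

Suppose first that at some cut, $2h$ members of one set are inactive and $h$ members of the other are active. Keep only these $3h$ addresses. Comparing this cut with a cut where the whole first set is active, we find one flow at least $2$ and another at most $-2$.

If every balance above $N$ in the solution occurs as a value in this small structure, the solution has boundedly many vectors. Otherwise, restore one address with a new balance $y>N$. Its two balances differ, so now $|F(y)-F(y-1)|=1$. The flows still have both signs, and their gcd is 1. Stretching gives a solution of bounded size.

Now suppose there is no such cut. Then every cut is of one of two kinds:

- fewer than $2h$ members of each set are inactive;
- fewer than $h$ members of each set are active.

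Cuts of the first kind exist. Let $v_1$ and $v_2$ be the least and greatest. Inspect $v_1$, $v_2$, $v_2+1$ and, if it is a cut, $v_1-1$. This shows that all but at most $6h$ members of each set are active exactly on $[v_1,v_2]$.

Hence $k$ members of $P$ share a vector $(v_2+1,y)$ and $k$ members of $Q$ share a vector $(y',v_2+1)$, where $\max(y,N)=\max(y',N)=v_1$. The two weights sum to $y'-y\in[-N,N]$, which is nonzero by minimality. So their gcd $g$ is at most $N$. Trim to these $2k$ addresses modulo $g$, and clone them to restore $\Delta=0$. The resulting solution has boundedly many vectors.

**Case 2: otherwise.** By symmetry, assume that fewer than $K_1$ negative addresses are active at each cut. This is automatic for $w=b_2$. Each flow is then at least the number of active positive addresses minus $E$, and this remains true after deletions. We may assume that $K_2$ positive addresses are active at some cut $v$, since otherwise the claim holds.

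Suppose some cut $v'$ has flow $-g<0$. Then $g\le E$, and at most $E+K_1$ addresses are active at $v'$. Trim modulo $g$ to these addresses and $E+1$ positive addresses active at $v$. The flow at $v'$ is still $-g$, and the flow at $v$ is positive. Stretching gives a solution of bounded size.

Suppose instead that all flows are nonnegative. By (2), $\Delta_0\le E-K_2$. So at least $K_1+k(N+1)^2$ addresses have negative truncated weight. Each is either negative and active at $N$, or has both balances at most $N$. Thus $k$ of them share a vector in $[0,N]^2$, of weight $-g$ with $1\le g\le N$. Trim modulo $g$ to these and $E+1$ positive addresses active at $v$. Stretch at $v$ a multiple of $g$ times until $\Delta\ge0$, and then clone to reach $\Delta=0$. This proves the claim.

Lemma 1 handles solutions with at most $K$ vectors. It remains to handle those with at most $K$ active addresses at each cut, which we encode as words.

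Call an address *long* if its balances are distinct and both exceed $N$. At most $K$ long addresses straddle any cut. Indeed, for $w=b_1-b_2$ they are active there, and for $w=b_2$ all long addresses are active at $N$. So the long addresses can be assigned to $K$ tracks, with disjoint intervals of straddled cuts on each track.

The word has one block for each of $0,1,2,\dots$, up to a bound on $N$ and all values. Each block ends with a separator.

- A numeric constant is a letter in the block of its value.
- A long address is an opening letter and a closing letter, in the blocks of its two balances. They record its track and which balance is larger. Within a block, closing letters precede opening letters.
- Any other address is one letter in the block of its larger balance. It records which balances equal that value, and the remaining balance if there is one, which is at most $N$.

Address letters also record names. The separator of block $v\ge N$ records $F(v)$, which is bounded. The alphabet is therefore finite. Well-formedness, the activity bound, the correctness of the recorded flows and the truth of $\chi$ are all MSO properties. By (2), $\Delta$ is an affine function of the letter counts. Apply (T3). ∎

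## 6. Two balance functions with addition

Fix a sentence $\forall x_1\dots x_k\,\psi$ in which every atom containing a variable is an equation. We describe large models by finitely many points and lines in $\mathbb N^2$. We then show that at most one of the two sum equations needs to be solved exactly.

**Lemma 4.** Let $n>k$ and $T\in\mathbb Z^d$. Consider $E$ affine equations in $y_1,\dots,y_n\in\mathbb Z^d$, each depending on at least one and at most $k$ of the $y_i$. There are $y_i$ violating all these equations such that $\sum y_i=T$ and $\|y_i-T/n\|_\infty\le n(E+1)$.

*Proof.* Substitute $y_n=T-\sum_{i<n}y_i$. Each affine form stays nonconstant, because it involves some but not all of the $y_i$. Their product is a nonzero polynomial of degree $E$. It cannot vanish on the whole grid $y_i\in\lfloor T/n\rfloor+\{0,\dots,E\}^d$, $i<n$. Every point of this grid satisfies the bound. ∎

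### 6.1 Templates

A *template* consists of a finite set of *core* addresses, in which the address constants are interpreted, and finitely many *classes*. Class $i$ has a direction $e_i\in\mathbb Z^2$ and is of one of three types:

- a *point*, with $e_i=0$;
- a *ray*, with $e_i\in\mathbb N^2$ primitive;
- a *segment*, with $e_i$ primitive and having one positive and one negative coordinate.

Rays and segments are called *lines*.

A *valuation* assigns values to the numeric constants and core vectors, a base point $p_i\in\mathbb N^2$ to each class, and a length $h_i\in\mathbb N$ to each segment. We require $p_i+h_ie_i\in\mathbb N^2$ for segments, and
$$\sigma:=(s_1,s_2)-\sum_{x\text{ in the core}}\mathbf b(x)\in\mathbb N^2.$$
For rays put $h_i=\infty$. A structure *fits* the template if, for some valuation, its non-core addresses are partitioned among the classes as follows. A member of a point has vector $p_i$. A member of a line has vector $p_i+ye_i$ for an integer *position* $0\le y\le h_i$.

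Given a valuation, form a *formal structure* with the core and $k$ members of each class, using distinct indeterminates as positions. In it, a numeric equation counts as true exactly when it is an identity. Call the valuation *admissible* if $\psi$ holds under every assignment in the formal structure. This is a Presburger condition. So the tuples $((p_i),(h_i),\sigma)$ of admissible valuations, with lengths listed for segments only, form a Presburger set $\Pi$.

In this section, a *solution* is a tuple in $\Pi$ together with counts $n_i\in\mathbb N$ and integers $T_i$, zero for points, such that
$$\sum_i(n_ip_i+T_ie_i)=\sigma.\tag{3}$$
The *margin* of a line is $\min(T_i/n_i,\ h_i-T_i/n_i)$. Let $\kappa$ be the number of core addresses plus the number of classes, and put $R(n)=n\bigl(A(n+\kappa)^k+1\bigr)$.

- A *$G$-solution* is a solution in which every line has count and margin at least $G$.
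- A solution is *roomy* if all lines have counts above $k$ and can be ordered so that the $j$th has margin at least $R(n_1+\dots+n_j)$. Only counts of lines enter this sum.

**Lemma 5.** A roomy solution yields a model.

*Proof.* Take a corresponding admissible valuation and give class $i$ exactly $n_i$ members. Choose positions one line at a time, in the given order.

At line $j$, consider the instances of numeric equations that depend on a position in line $j$ and on no position in a later line. In such an instance, members of points and of later lines can be replaced by their base points. So there are at most $A(n_1+\dots+n_j+\kappa)^k$ resulting equations. Lemma 4 gives positions in $[0,h_j]$, with sum $T_j$, that violate them all.

At the end, every equation instance depending on a position is false. So each assignment gives the atoms the same truth values as a corresponding formal assignment, and $\psi$ holds. Equation (3) gives the correct sums. ∎

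Call a fitted model *guarded* if it satisfies two conditions. Every point class has at least $k$ members. Every position shared by $k$ members of a line lies between the vectors of two point classes on that line.

**Lemma 6.** Suppose that every line of a guarded model has at least
$$G'=\max\bigl(A+k+1,\ 2(k+1)(G+1)+1\bigr)$$
occupied positions. Then the template has a $G$-solution.

*Proof.* First, the valuation is admissible. Given a formal assignment, replace its formal members one at a time by distinct actual members of the same classes. An equation that depends on indeterminates excludes at most one position when the last of them is replaced. So we can keep all such equations false, and every atom keeps its formal truth value.

The model gives a solution of (3), which we now adjust on each line. Consider the interval between the extreme point classes on that line, if there are any. Keep one member at each occupied position of this interval, and call its other members surplus. While two surplus members lie strictly inside the interval, move them apart by one step each. When this stops, transfer the surplus members at the ends to the corresponding point classes.

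Equation (3) is preserved. The line retains $n\ge G'$ members, with at most $k+1$ at each position. So its margin is at least $(n-1)/(2k+2)-1\ge G$. ∎

**Proposition 7.** There is an algorithm that, given a template, either correctly reports that a roomy solution exists, or outputs a $G$ for which no $G$-solution exists.

### 6.2 Part 4 follows from Proposition 7

Write each numeric equation of $\psi$ as $\sum_j\ell_j(\mathbf b(x_j))=c$, with $c$ variable-free. Let $\Lambda$ consist of the two coordinate forms and all nonzero subsums of the $\ell_j$ from any one equation. Put $E=A(l+k+1)^k$ and $K=(k+1)^2(E+1)$.

Suppose the vectors of the unnamed addresses of a model cannot be covered by $K$ level sets of forms in $\Lambda$. Then $\psi$ holds in the formal structure consisting of the named addresses and $k$ addresses whose vectors are pairs of indeterminates. This follows from the replacement argument of Lemma 6, since each choice must avoid at most $A$ level sets and fewer than $k$ earlier addresses.

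Both coordinates of the sum of the unnamed vectors are at least $K$, because each coordinate takes more than $K$ values. Lemma 4, with $d=2$, replaces the unnamed addresses by $k+1$ addresses with nonnegative vectors and the same sum, violating every equation instance that depends on them. This gives a model with at most $l+k+1$ addresses. We test for such models in Presburger arithmetic.

In any other model, assign each unnamed address to one of at most $K$ covering level sets. Each of these meets $\mathbb N^2$ in a ray or segment. On each, turn the first and last vectors of multiplicity at least $k$, if any, into point classes. The model is now guarded and fits one of a computable finite list of templates.

Run Proposition 7 on each template. If it reports a roomy solution, accept, by Lemma 5. If it outputs $G$, then by Lemma 6 every guarded model fitting the template has a line with fewer than $G'$ occupied positions. Remove that line: its vectors of multiplicity at least $k$ become point classes, and its other members join the core. The model stays guarded and fits one of a computable finite list of templates with one line fewer.

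Recurse on those templates. The number of lines decreases, so the recursion terminates. It accepts whenever a guarded model exists. This proves part 4, given Proposition 7.

### 6.3 Proof of Proposition 7

We keep $R$ fixed and allow $\Pi$ to be any Presburger set of tuples satisfying the nonnegativity requirements above. All constants below are computable, and $\|\cdot\|$ is the $\ell_1$ norm.

**Step 1: reduction to large solutions.** By (T1), it suffices to treat one linear set with independent periods and parameters $t_1,\dots,t_r$. Then $p_i$, $\sigma$ and, for segments, $h_i$ and $p_i+h_ie_i$ are affine functions of $t$ with nonnegative coefficients. We use induction on the number of point classes, and then on $r$.

Three situations are immediate.

- If there are no classes, the question is a Presburger sentence.
- If a segment has constant length, there is no $G$-solution for $G$ above that length.
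- If a point has constant $p_i$, then $n_ip_i$ is linear. Remove the class, replace $\sigma$ by $\sigma-n_ip_i$ (required to be nonnegative), and quantify $n_i$ existentially.

Assume that none of these occurs. The last operation also removes any point whose count is fixed, and fixing a parameter lowers $r$.

Call a $G$-solution *$G$-large* if all its counts and parameters are at least $G$. It suffices to find a roomy solution, or a $G$ with no $G$-large solution. The other $G$-solutions fall into finitely many problems covered by induction. If none of those reports a roomy solution, we output the largest bound obtained.

**Step 2: free parameters.** Call a parameter *free* if it occurs in no $p_i$ or $h_i$. Write $\alpha_j$ for the free parameters and $u$ for the vector of the others. Then
$$\sigma=\sigma_0(u)+\sum_j\alpha_jf_j.$$
The periods are independent, so the $f_j\in\mathbb N^2$ are independent. In particular, there are at most two.

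Let $x_i=p_i+(T_i/n_i)e_i$ be the mean vector of class $i$, so that the left side of (3) is $\sum n_ix_i$. There is a constant $C$ such that, whenever all coordinates of $u$ and all margins are at least $G\ge1$,
$$\|x_i\|\ge G\ \text{ for all }i,\qquad\|\sigma_0(u)\|\le C\sum_i\|x_i\|.\tag{4}$$

The first bound follows from the margin for lines, and from nonconstancy of $p_i$ for points. For the second, each $u_j$ occurs in some $p_i$ or $h_i$. For points and rays, $\|p_i\|\le\|x_i\|$. On a segment, some linear form with positive coefficients is constant, so $\|p_i\|$ and $h_i$ are $O(\|x_i\|)$.

If there is no free parameter, (4) excludes $G$-large solutions for $G>C$. So assume that $f_1$ exists.

**Step 3: congruences and directions.** Let $\Gamma\subseteq\mathbb Z^2$ be the lattice generated by the $e_i$ and $f_j$. If it has rank two, let $D$ be its index. The necessary condition $\sum n_ip_i(u)-\sigma_0(u)\in\Gamma$ depends only on $n$ and $u$ modulo $D$. If it never holds, there is no solution. Otherwise there is a residue vector $n^0$ with the following property.

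> $(*)$ For every $n\equiv n^0\pmod D$, equation (3) has a solution in integers $u,T,\alpha$ of unrestricted sign.

A bar denotes the linear part of an affine function, with $\bar h_i=\infty$ for rays. Define
$$\mathcal S=\Bigl\{\sum_i\nu_i\bigl(\bar p_i(\tau)+\eta_ie_i\bigr)\Bigr\},\qquad\mathcal K=\Bigl\{\sum_j\beta_jf_j\Bigr\}.$$
Here all $\nu_i$, all $\beta_j$ and all coordinates of $\tau$ range over the positive reals, and $0<\eta_i<\bar h_i(\tau)$ for lines. Both sets are connected, closed under positive scaling, and contained in the nonnegative quadrant minus the origin. So each is an interval of directions. By (T4), we can decide whether they meet.

Suppose $\Gamma$ has rank two and the sets meet, with witnesses $\nu,\tau,\eta,\beta$. For large $H$, choose $n=H\nu+O(1)$ congruent to $n^0$. Consider the homogeneous equation
$$\sum_i\bigl(n_i\bar p_i(\tau)+\theta_ie_i\bigr)=\bar\sigma_0(\tau)+\sum_j\gamma_jf_j.$$
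It holds up to an error $O(1)$ at $\theta_i=n_i\eta_i$ and $\gamma_j=H\beta_j$. The $e_i$ and $f_j$ span the plane, so changing $\theta$ and $\gamma$ by $O(1)$ makes it exact. For large $H$, the inequalities $\tau>0$, $\gamma>0$ and $0<\theta_i<n_i\bar h_i(\tau)$ still hold, and all $n_i>k$.

Fix such an $n$. The system is homogeneous and linear with integer coefficients, so it has an integer solution $(\tau,\theta,\gamma)$ satisfying the strict inequalities. Add a large multiple of it to a solution $(u,T,\alpha)$ from $(*)$. The parameters become nonnegative and all margins tend to infinity, while the counts stay fixed. This gives a roomy solution.

**Step 4: eliminating one equation.** In the two remaining cases, choose a nonzero integer linear form $\lambda$ with $\lambda f_1=0$ as follows.

- **(I)** $\Gamma$ has rank one. Then there is no $f_2$, and every $\lambda e_i=0$.
- **(II)** $\Gamma$ has rank two and $\mathcal S\cap\mathcal K=\emptyset$. Then $\mathcal S$ lies on one side of $\mathcal K$. After renumbering the $f_j$, we can arrange that $\lambda\ge0$ on $\mathcal S$, and $\lambda f_2<0$ if $f_2$ exists.

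Omit all terms involving $f_2$ or $\alpha_2$ when $f_2$ does not exist, and put
$$W=\sum_i(n_ip_i+T_ie_i)-\sigma_0(u)-\alpha_2f_2.$$
Equation (3) asks that $W\in\mathbb Nf_1$. If $g$ is the gcd of the coordinates of $f_1$, then
$$W\in\mathbb Zf_1\iff\lambda W=0\ \text{ and }\ W\equiv0\pmod g.\tag{5}$$
Call a line *transverse* if $\lambda e_i\ne0$. Every other line is a ray with $ge_i=f_1$.

**Claim.** There is a constant $G_0>k$ with the following property. Suppose integers $n,u,T,\alpha_2$ satisfy:

- $W\in\mathbb Zf_1$ and $\alpha_2\ge0$;
- all counts and all coordinates of $u$ are at least $G_0$;
- every transverse margin is at least $G_0$ and at least $R(\sum_{i\text{ transverse}}n_i)$.

Then a roomy solution exists.

To prove this, order the transverse lines first. Increase $T_i$ on the other lines by multiples of $g$, until their margins are at least $G_0$ and large enough for roominess. This preserves $W\in\mathbb Zf_1$. It remains to show that the coefficient of $f_1$ is nonnegative.

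If there is no $f_2$, let $\mu$ be the sum of the two coordinates, so that $\mu x_i=\|x_i\|$. Otherwise choose a linear form $\mu$ with $\mu f_2=0$ and $\mu f_1>0$. Every nonzero vector in the closed cone $\{x\ge0:\lambda x\ge0\}$ has the form $af_1+bf_2$ with $b\le0$, and hence $a>0$. So $\mu$ is positive on this cone away from the origin. The cone contains the closure of $\mathcal S$. It therefore contains all ray directions and the linear parts of all base points and segment endpoints, evaluated at any $u\ge0$. Consequently each $x_i$ lies within a fixed distance of it.

In either case, by (4), there is a fixed $\epsilon>0$ such that $\mu x_i\ge\epsilon\|x_i\|$ once $G_0$ is large. Using (4) again, for a constant $C'$,
$$\mu W\ge(\epsilon G_0-C')\sum_i\|x_i\|,$$
which is positive for large $G_0$. Since $\mu f_1>0$, the claim follows.

**Step 5: case (I).** We decide whether $W\in\mathbb Zf_1$ is possible with all $n_i,u_j\ge G_0$. By (5), after fixing residues modulo $g$, this asks for a solution of the single equation
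$$\sum_in_i\,\lambda p_i(u)=\lambda\sigma_0(u).$$
Writing each $n_i$ as a fixed number plus $gn_i'$ makes this an instance of (T2). If the answer is yes, the claim gives a roomy solution, because no line is transverse. If it is no, there is no $G_0$-large solution.

**Step 6: case (II).** Measure each segment from its other end if necessary, so that $d_i=\lambda e_i\ge0$. For rays this already holds. Put $v_i(u)=\lambda p_i(u)$, $L(u)=\lambda\sigma_0(u)$ and $\delta=-\lambda f_2>0$. Since $\lambda\ge0$ on the closure of $\mathcal S$, each $\bar v_i$ has nonnegative coefficients. The equation $\lambda W=0$ reads
$$\sum_i\bigl(n_iv_i(u)+d_iT_i\bigr)+\delta\alpha_2=L(u).\tag{6}$$

A *sink* is a variable of one of two kinds:

- a parameter $u_j$ with positive coefficient in $L$ and zero coefficient in every $v_i$;
- the count of a class for which $d_i=0$ and $v_i$ is a negative constant.

*Suppose there is no sink.* Then $L(u)\le C''(1+\sum_i\bar v_i(u))$ for a constant $C''$. Consider a $G$-large solution with $G>2\max_i|v_i(0)|$.

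A class with $d_i=0$ and constant $v_i$ contributes a nonnegative amount to the left side of (6). Every other class has $\bar v_i(u)+d_iT_i/n_i\ge G$, so it contributes at least $\frac G2(1+\bar v_i(u))$. Since $\Gamma$ has rank two, there is a transverse line or a term $\delta\alpha_2\ge G$. So the left side of (6) is at least $\frac G2(1+\sum_i\bar v_i(u))$. This is impossible when $G>2C''$, and we have the required bound.

*Suppose there is a sink.* Choose one. Take $n\equiv n^0\pmod D$ with all counts large, and an integer solution from $(*)$. Regard (6) as a linear equation whose unknowns are $u$, $\alpha_2$, the transverse $T_i$, and the chosen sink if it is a count. This is legitimate because such a count multiplies a constant. All transverse counts stay fixed.

Let $\Phi$ be the linear part of the left side of (6) minus the right side. Let $\Omega$ be the open convex cone in which all these unknowns are positive and $T_i<n_i\bar h_i(u)$ for segments.

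The positive axis of the sink lies in the closure of $\Omega$, and $\Phi$ is negative on it. So $\Phi$ takes a negative value on $\Omega$.

It also takes a positive value. If $\alpha_2$ or a transverse ray exists, make the corresponding unknown large. Otherwise a segment exists. Set all coordinates of $u$ and the sink equal to 1, and put $T_i=n_i\bar h_i(u)/2$ for segments. Then $\Phi>0$, provided the counts were chosen large enough.

By convexity and rationality, $\Phi$ vanishes at an integer point of $\Omega$. Add a large multiple of this point, divisible by $g$, to the integer solution. Both (6) and $W\bmod g$ are preserved, so $W\in\mathbb Zf_1$ by (5). The unknowns and the transverse margins tend to infinity, while the transverse counts stay fixed. The claim gives a roomy solution.

This proves Proposition 7 and completes the proof of the Main Theorem. ∎

## References

1. N. Elad, S. Rain, N. Immerman, L. Kovács, M. Sagiv. Summing up smart transitions. CAV 2021. Extended version: arXiv:2105.07663.
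2. R. Piskac, V. Kunčak. Linear arithmetic with stars. CAV 2008.
3. R. Raya, V. Kunčak. Succinct ordering and aggregation constraints in algebraic array theories. *J. Log. Algebr. Methods Program.*, 2024.
4. R. Herrmann, P. Rümmer. What's decidable about arrays with sums? CADE 2025.
5. J. Y. Halpern. Presburger arithmetic with unary predicates is $\Pi^1_1$ complete. *J. Symbolic Logic* 56, 1991.
6. S. Ginsburg, E. H. Spanier. Bounded ALGOL-like languages. *Trans. Amer. Math. Soc.* 113, 1964; and Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
7. L. Lipshitz. The Diophantine problem for addition and divisibility. *Trans. Amer. Math. Soc.* 235, 1978. Proved independently by A. P. Bel'tyukov, *Zap. Nauchn. Sem. LOMI* 60, 1976.
8. J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.* 6, 1960. R. J. Parikh. On context-free languages. *J. ACM* 13, 1966.
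9. A. Tarski. *A Decision Method for Elementary Algebra and Geometry.* University of California Press, 1951.
10. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
11. Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13, 1972.
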